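\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\uK}{\underline{K}}
\newcommand{\Ka}{\overline{K}{}^{\mathrm{alg}}_1}
\newcommand{\au}{\approx_u}
\DeclareMathOperator{\Ad}{Ad}
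\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Thom}{Th}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\df}{def}

\title[Anomalous actions of compact groups]{A classification of anomalous actions of compact groups through twisted $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify anomalous actions with the Rokhlin property of all compact metrisable groups on all unital, simple, separable, nuclear, $\Z$-stable C$^*$-algebras satisfying the UCT. No UHF-absorption is assumed. The invariant consists of the anomaly, the action on traces, and a map from the $K$-theory of the algebra to a twisted $K$-theory of the group with coefficients in the algebra. We also determine which anomalies occur.
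\end{abstract}
\maketitle

\section*{Introduction}

An injective homomorphism from a finite group $G$ to the outer automorphism group of the hyperfinite II$_1$ factor is determined up to conjugacy by its obstruction in $H^3(G,\T)$ (\cite{Co,VJ}). The corresponding symmetries of C$^*$-algebras are the \emph{anomalous actions} of \cite{CJ}. For these, $K$-theory both restricts the possible anomalies (\cite{EG}) and supplies further invariants.

Building on Izumi's work on group actions (\cite{Iz1,Iz2}), Gir\'on Pacheco showed that Rokhlin anomalous actions of a finite group $G$ are classified by their anomaly and their action on $K$-theory (\cite[Theorem A]{GP}). There the algebra is a unital Kirchberg algebra or a simple nuclear TAF algebra, satisfies the UCT, and absorbs $M_{|G|^\infty}$. Gir\'on Pacheco and Szab\'o have since removed the UHF-absorption (\cite{GPS}). They also treat classifiable algebras that are not of real rank zero, at the cost of using the action on the total invariant $\uK T_u$ of \cite{CGSTW}, and they conjecture that $K$-theory and traces suffice.

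These results are for finite groups. Genuine Rokhlin actions of compact groups admit an abstract classification in terms of approximate unitary equivalence (\cite{BSV}). On Kirchberg algebras there are $K$-theoretic classifications for the circle (\cite{Gar}) and, under the continuous Rokhlin property, for Hodgkin Lie groups (\cite{AK}). Anomalies of compact groups have been studied on von Neumann factors (see \cite{Ni} and its references).

This paper classifies Rokhlin anomalous actions of every compact metrisable group on every \emph{classifiable} C$^*$-algebra, by which we mean a unital, simple, separable, nuclear, $\Z$-stable C$^*$-algebra satisfying the UCT. The data of the action are only assumed to be Borel. A connected group acts trivially on $K$-theory, so the module structure has to be replaced. To a Borel $3$-cocycle $\omega$ we attach a continuous trace C$^*$-algebra $D_\omega$ with spectrum $G$; its $K$-theory is a twisted $K$-theory of $G$. An anomalous action $(\alpha,u)$ on $A$ with anomaly $\omega$ then has a class
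\[
c_\alpha\in KK(A,A\otimes D_\omega).
\]
For a genuine action this is the class of the map $A\to C(G,A)$ sending $a$ to $g\mapsto\alpha_g^{-1}(a)$. Only the effect of $c_\alpha$ on $K_*=K_0\oplus K_1$ is needed.

\begin{introthm}[cf.\ Theorem \ref{thm:main}]\label{thmA}
Let $G$ be a compact metrisable group and let $(\alpha,u)$, $(\beta,v)$ be anomalous $G$-actions with the Rokhlin property on classifiable C$^*$-algebras $A$, $B$. They are cocycle conjugate if and only if they have the same anomaly $\omega$ and there are an invertible $\kappa\in KK(A,B)$ and a $G$-equivariant affine homeomorphism $h:T(B)\to T(A)$ such that $(K_*(\kappa),h)$ is an isomorphism of Elliott invariants and
\[
K_*(\kappa\otimes\id_{D_\omega})\circ K_*(c_\alpha)=K_*(c_\beta)\circ K_*(\kappa).
\]
In that case some cocycle conjugacy induces $(K_*(\kappa),h)$.
\end{introthm}

If $\Tor(K_*(A),K_*(D_\omega))=0$, the K\"unneth theorem shows that $\kappa$ enters only through $K_*(\kappa)$. A complete invariant is then the anomaly together with the Elliott invariant, enriched by the action on traces and the map $K_*(A)\to K_*(A)\otimes K_*(D_\omega)$. We also find exactly which groups satisfy the theorem of \cite{GP} in its original, pointwise, form.

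\begin{introthm}[cf.\ Corollary \ref{cor:profinite} and Proposition \ref{prop:sharp}]\label{thmB}
A compact metrisable group $G$ is profinite if and only if the following holds for every classifiable $A$. Two Rokhlin anomalous $G$-actions $(\alpha,u)$, $(\beta,v)$ on $A$ are cocycle conjugate through an automorphism acting trivially on $K$-theory and traces precisely when their anomalies coincide and $\alpha_g$, $\beta_g$ agree on $K$-theory and traces for every $g\in G$.
\end{introthm}

Traces on a TAF algebra are determined by $K_0$, so this contains \cite[Theorem A]{GP}. For finite groups, Corollary \ref{cor:profinite} is the statement conjectured in \cite{GPS}. Our last result shows that Theorem \ref{thmA} has content for every group and every anomaly.

\begin{introthm}[cf.\ Theorem \ref{thm:existence}]
Let $\omega$ be a Borel $3$-cocycle on a compact metrisable group. Up to cocycle conjugacy, $\OO_2$ carries exactly one Rokhlin anomalous action with anomaly $\omega$. Some stably finite classifiable C$^*$-algebra carries one if and only if the Dixmier--Douady class of $D_\omega$ has finite order.
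\end{introthm}

We do not treat non-unital algebras, and we do not determine the full range of the invariant.

The proof of Theorem \ref{thmA} has three steps. As in \cite{Co,GP}, we first cancel one anomaly against another. We do so inside a Polish extension $\Gamma$ of $G$, which needs no tensor factor and makes all the Borel data continuous. Second, the Rokhlin property lets us average a $^*$-homomorphism $A\to B$ to an equivariant map into the sequence algebra $B_\infty$. This idea comes from \cite{Iz1,GS,BSV,GPS}. For compact groups there is a topological obstruction to averaging, which the hypothesis on $K_0$ removes. Third, we lift the average to a sequence of $^*$-homomorphisms $A\to B$ that again satisfy the hypotheses, so that the process can be iterated. This step rests on \cite{CGSTW} and on Kulikov's theorem on direct sums of cyclic groups. It replaces the theory of completely cohomologically trivial modules used in \cite{Iz2,GPS}.

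Section \ref{sec:prelim} collects background. In Section \ref{sec:inv} we construct $\Gamma$ and the invariant. Sections \ref{sec:avg} and \ref{sec:lift} contain the averaging and lifting arguments, and Section \ref{sec:class} combines them. Existence and sharpness are treated in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a compact metrisable group with its Haar probability measure. We write $A_\infty=\ell^\infty(A)/c_0(A)$, view $A$ inside $A_\infty$, and denote approximate unitary equivalence by $\au$. For unital separable $A$ the groups $U(A)$ and $\Aut(A)$ are Polish in the norm and point-norm topologies. We use freely that Borel homomorphisms between Polish groups are continuous and that continuous surjective ones are open. Kasparov products are written as compositions.

\begin{definition}
An \emph{anomalous action} of $G$ on a unital separable C$^*$-algebra $A$ is a pair of Borel maps $\alpha:G\to\Aut(A)$ and $u:G^2\to U(A)$ such that, for all $g,h,k\in G$,
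\[
\alpha_g\alpha_h=\Ad(u_{g,h})\alpha_{gh},\qquad
\omega_{g,h,k}:=\alpha_g(u_{h,k})u_{g,hk}u_{gh,k}^*u_{g,h}^*\in\T .
\]
The Borel $3$-cocycle $\omega$ is the \emph{anomaly}, and we call $(\alpha,u)$ a \emph{$(G,\omega)$-action}. It has the \emph{Rokhlin property} if there is a unital $^*$-homomorphism $C(G)\to A_\infty\cap A'$ intertwining left translation with $\alpha$ (cf.\ \cite{HW}). A \emph{cocycle conjugacy} to an anomalous action $(\beta,v)$ on $B$ is an isomorphism $\phi:A\to B$ with a Borel map $w:G\to U(B)$ such that
\[
\phi\alpha_g=\Ad(w_g)\beta_g\phi,\qquad \phi(u_{g,h})=w_g\beta_g(w_h)v_{g,h}w_{gh}^*.
\]
\end{definition}

Cocycle conjugate actions have the same anomaly. For finite $G$ these are the notions of \cite{GP}.

We recall the total invariant from \cite[Sections 2 and 3]{CGSTW}. Total $K$-theory $\uK(A)$ is the sum of $K_*(A)$ and the groups $K_i(A;\z/m)$ for $m\geq2$, with the Bockstein operations. These include the exact sequences
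\[
K_i(A)\xrightarrow{m}K_i(A)\xrightarrow{\mu^{(m)}}K_i(A;\z/m)\xrightarrow{\nu^{(m)}}K_{1-i}(A)\xrightarrow{m}K_{1-i}(A).
\]
A \emph{Moore algebra} is a separable nuclear UCT algebra whose $K$-theory is a nonzero cyclic group concentrated in one degree. As $P$ runs through the Moore algebras, both $KK(P,-)$ and $K_0(-\otimes P)$ run through the summands of $\uK$.

For unital $A$, let $\Ka(A)$ be the quotient of $\bigcup_lU(M_l(A))$ by the closure of its commutator subgroup in the inductive limit topology. There is a natural exact sequence
\[
\Aff T(A)\xrightarrow{\Thom}\Ka(A)\xrightarrow{\mathsf a}K_1(A)\to0,\qquad \Thom(\hat b)=[e^{2\pi ib}],
\]
and $\ker\Thom$ is the closure of the image of $K_0(A)$. There are natural maps $\zeta^{(m)}:K_0(A;\z/m)\to\Ka(A)$ with $\mathsf a\zeta^{(m)}=\nu^{(m)}$, compatible with the coefficient inclusions $\z/m\to\z/mm'$. A morphism of the invariant $\uK T_u$ consists of maps on $\uK$ and $\Ka$ and a positive map on $\Aff T$. They must preserve the unit and commute with the Bockstein operations, the pairing $K_0\to\Aff T$, and the maps $\Thom$, $\mathsf a$ and $\zeta^{(m)}$.

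\begin{theorem}\label{thm:CGSTW}
Let $B$ be classifiable and let $A$ be a unital, separable, nuclear C$^*$-algebra satisfying the UCT.
\begin{enumerate}[(i)]
\item Unital embeddings $A\to B$ up to $\au$ correspond bijectively to the morphisms $\uK T_u(A)\to\uK T_u(B)$ that send traces on $B$ to faithful traces on $A$.
\item If $A$ is classifiable, unital $^*$-homomorphisms $A\to B_\infty$ that agree on $\uK T_u$ are unitarily equivalent.
\item If $A$ is classifiable, every isomorphism of Elliott invariants is induced by a unital $^*$-homomorphism $A\to B$, and any such $^*$-homomorphism is approximately unitarily equivalent to an isomorphism.
\end{enumerate}
\end{theorem}

See \cite[Theorems B and 1.1, Corollary C]{CGSTW}; the last assertion follows from (i), the five lemma and Elliott intertwining. For purely infinite $B$, part (ii) is the Kirchberg--Phillips uniqueness theorem (see \cite{Ga2}) combined with \cite{DL}.

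We also use some standard facts. In a unital $\Z$-stable C$^*$-algebra, full projections with the same $K_0$-class are equivalent (\cite[Theorem 1]{Ji}). Among separable C$^*$-algebras, $\Z$-stability and $\OO_2$-stability pass to Morita equivalent algebras and to inductive limits (\cite{TW}). If $B$ is classifiable, then $U(B)\to K_1(B)$ is onto, $B$ is purely infinite or has strict comparison (\cite{Ro}), and $T(B_\infty)$ is the closed convex hull of the limit traces (\cite{Oz}, in the form used in \cite{CGSTW}).

\section{The invariant}\label{sec:inv}

Fix a Borel $3$-cocycle $\omega$. Let $H=L^2(G)$ and let $L=U(L^\infty(G))$ carry the strong operator topology. Left translation $\lambda$ and the unitaries $\ell_{g,h}(t)=\omega_{t^{-1},g,h}$ satisfy
\[
\lambda_g(\ell_{h,k})\ell_{g,hk}=\omega_{g,h,k}\,\ell_{g,h}\ell_{gh,k}.
\]
This is the usual regular model of $\omega$ (see \cite{GP,Ni}).

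Given finitely many $(G,\omega)$-actions $(A_j,\alpha^j,u^j)$, put
\[
\widetilde N=L\times\prod_jU(A_j),\qquad N=\widetilde N/\T,\qquad \tilde u_{g,h}=(\ell_{g,h},(u^j_{g,h})_j),
\]
where $\T$ is embedded diagonally. All coordinates have the same anomaly, so $\tilde u$ satisfies the $2$-cocycle identity in $N$. Hence there is a group extension
\[
1\to N\to\Gamma\xrightarrow{\pi}G\to1
\]
with a section $s_0$ such that $s_0(g)$ acts on $N$ by $(\lambda_g,(\alpha^j_g)_j)$ and $s_0(g)s_0(h)=\tilde u_{g,h}s_0(gh)$. The next lemma is of a type going back to Mackey and Moore (see \cite{Mo}).

\begin{lemma}
There is a Polish group topology on $\Gamma$ that induces the given topology on $N$, makes $\pi$ continuous and open, and makes $(n,g)\mapsto ns_0(g)$ a Borel isomorphism.
\end{lemma}

\begin{proof}
Let $L^0(G,N)$ be the Polish group of measurable maps with convergence in measure, on which $G$ acts continuously by translation. Setting $f_\gamma(t)=s_0(t)^{-1}\gamma s_0(\pi(\gamma)^{-1}t)$ gives an injective homomorphism $\gamma\mapsto(f_\gamma,\pi(\gamma))$ from $\Gamma$ to $L^0(G,N)\rtimes G$. Its composition with $s_0$ is Borel by Fubini's theorem. Its restriction to $N$ is a homeomorphism onto its image, because a sequence converging in measure has a subsequence converging almost everywhere. So $N$ is closed, and it is normal in the closure $\overline\Gamma$. The homomorphism $G\to\overline\Gamma/N$ induced by $s_0$ is Borel, hence continuous. Its range is compact and dense, so $\Gamma=\overline\Gamma$ is Polish. Finally, Borel bijections between Polish spaces are Borel isomorphisms.
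\end{proof}

We use the same letter for $n\in\widetilde N$ and its class in $N$, and write $n_H$, $n_{A_j}$ for its coordinates. The group $\Gamma$ acts on $A_j$ by $ns_0(g)\mapsto\Ad(n_{A_j})\alpha^j_g$. This action is Borel, hence continuous. Together with $\lambda\circ\pi$, these actions give an action $\gamma\cdot n$ of $\Gamma$ on $\widetilde N$ lifting conjugation on $N$. The following definition is modelled on Green's twisted actions and on Szab\'o's cocycle category (\cite{Sz}).

\begin{definition}
A \emph{$\Gamma$-algebra} is a unital separable C$^*$-algebra $A$ with a continuous action of $\Gamma$ and a continuous homomorphism $\widetilde N\to U(A)$, $n\mapsto n_A$, such that scalars go to the same scalars, $n$ acts as $\Ad(n_A)$, and $\gamma(n_A)=(\gamma\cdot n)_A$.

A \emph{cocycle morphism} $(\phi,w):A\to B$ of $\Gamma$-algebras is a unital $^*$-homomorphism $\phi$ with a continuous map $w:\Gamma\to U(B)$ such that
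\[
\phi\gamma=\Ad(w_\gamma)\gamma\phi,\qquad w_{\sigma\gamma}=w_\sigma\sigma(w_\gamma),\qquad w_n=\phi(n_A)n_B^*.
\]
Composition is $(\psi,w')(\phi,w)=(\psi\phi,\psi(w)w')$. A unitary $x\in B$ defines the \emph{inner} cocycle morphism $(\Ad(x),\gamma\mapsto x\gamma(x)^*)$.
\end{definition}

Each $A_j$ is a $\Gamma$-algebra, and each $\Gamma$-algebra $A$ carries the $(G,\omega)$-action given by $s_0(g)$ and $(\tilde u_{g,h})_A$. Invertible cocycle morphisms correspond to cocycle conjugacies through $w_{ns_0(g)}=\phi(n_A)w_gn_B^*$. Here continuity on $\Gamma$ is automatic, as $\gamma\mapsto(w_\gamma,\gamma)$ is a Borel homomorphism into $U(B)\rtimes\Gamma$.

If $B$ is a $\Gamma$-algebra, so is $C(G,B)$, with $\sigma(F)(t)=\sigma(F(\pi(\sigma)^{-1}t))$ and the constant unitaries $n_B$. The inclusion $\iota:B\to C(G,B)$ of the constant functions is a cocycle morphism with trivial cocycle.

A continuous open surjection of Polish spaces is compact covering. So $\pi$ has a Borel section $s$ with relatively compact range. We fix the compact set $\Omega=\overline{s(G)}\cdot\overline{s(G)}$, and note that $\Gamma=\Omega N$. For a Banach space $V$ with a strongly continuous isometric representation of $N$, let
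\[
I(V)=\{f:\Gamma\to V\text{ continuous}\ :\ f(\gamma n)=n^{-1}\cdot f(\gamma)\}.
\]

\begin{lemma}\label{lem:Av}
For every continuous $f:\Gamma\to V$ there is $\Av f\in I(V)$ with
\[
\|\Av f(\gamma)-f(\gamma)\|\leq\sup\{\|n\cdot f(\gamma n)-f(\gamma)\|:n\in N\cap\gamma^{-1}\Omega\},\qquad\gamma\in\Gamma.
\]
Moreover, every evaluation map $I(V)\to V$ is onto.
\end{lemma}

\begin{proof}
Put $\sigma_{g,\gamma}=s(g)s(g^{-1}\pi(\gamma))\in\Omega\cap\gamma N$ and
\[
\Av f(\gamma)=\int_G(\gamma^{-1}\sigma_{g,\gamma})\cdot f(\sigma_{g,\gamma})\,dg .
\]
Equivariance and the estimate are immediate. If $\gamma_k\to\gamma$, then $\sigma_{g,\gamma_k}\to\sigma_{g,\gamma}$ in measure as functions of $g$. So $\Av f$ is continuous by bounded convergence. Given $\gamma$ and $b\in V$, extend $\gamma n\mapsto n^{-1}\cdot b$ from the closed set $\gamma N$ to a continuous $f$ on $\Gamma$ by Dugundji's theorem. Then $\Av f(\gamma)=b$.
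\end{proof}

If $N$ acts on a separable C$^*$-algebra $V$ by automorphisms, then $I(V)$ is a separable continuous $C(G)$-algebra with fibres $V$. In particular, fullness in $I(V)$ can be checked fibrewise. Let
\[
D=D_\omega=I(\K(H)),\qquad\text{where $n$ acts by $\Ad(n_H)$.}
\]
By functional calculus, a rank one projection in a fibre extends locally to a field of rank one projections. Hence $D$ has continuous trace and spectrum $G$. It is therefore nuclear and satisfies the UCT. A partition of unity argument gives $A\otimes D=I(A\otimes\K(H))$, where $N$ acts trivially on $A$.

\begin{definition}
For a $\Gamma$-algebra $A$ let $\LL_A=I(A\otimes\K(\CC\oplus H))$, where $n$ acts by $\Ad(n_A\oplus(1\otimes n_H))$. Both diagonal corners of $\LL_A$ are full. The second is $A\otimes D$. We identify $C(G,A)$ with the first by sending $F$ to $\gamma\mapsto\gamma^{-1}(F(\pi(\gamma)))$. Let $m_A\in KK(C(G,A),A\otimes D)$ be the resulting $KK$-equivalence, and put
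\[
c_A=m_A\circ\iota\in KK(A,A\otimes D).
\]
\end{definition}

Enlarging the family $(A_j)$ replaces $\Gamma$ by an extension whose kernel lies in the new $N$ and acts trivially on these coefficient algebras. So $D$ depends only on $\omega$, and $c_A$ only on the anomalous action $(\alpha,u)$. It is the class $c_\alpha$ of the introduction. If $\ev_g:D\to\K(H)$ is evaluation at $s_0(g)$, then
\begin{equation}\label{eq:ev}
(\id_A\otimes\ev_g)\circ m_A=\alpha_g^{-1}\circ\ev_g,\qquad(\id_A\otimes\ev_g)\circ c_A=\alpha_g^{-1}
\end{equation}
in $KK$. If $u=1$, then $s_0$ is a continuous homomorphism. Restriction to $s_0(G)$ then identifies $D$ with $C(G,\K(H))$ and $c_A$ with the class of $a\mapsto(g\mapsto\alpha_g^{-1}(a))$.

\section{Averaging of morphisms}\label{sec:avg}

In this section $A$ and $B$ are arbitrary $\Gamma$-algebras.

\begin{definition}
A \emph{frame} for a unital $^*$-homomorphism $\phi:A\to B$ is a continuous map $z:\Gamma\to U(B)$ with
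\begin{equation}\label{eq:frame}
z_{\gamma n}=z_\gamma\,\gamma(\phi(n_A)n_B^*),\qquad\gamma\in\Gamma,\ n\in N.
\end{equation}
The \emph{average} of the framed map $(\phi,z)$ is the pair $(\Phi,W):A\to C(G,B)$ given by
\[
\Phi(a)(\pi(\gamma))=z_\gamma\,\gamma\phi\gamma^{-1}(a)\,z_\gamma^*,\qquad
W_\sigma(\pi(\gamma))=z_\gamma\,\sigma(z_{\sigma^{-1}\gamma})^*.
\]
\end{definition}

The right hand sides depend only on $\pi(\gamma)$ by \eqref{eq:frame}. The average is a cocycle morphism. Indeed, the first two identities follow by substitution. For the third, \eqref{eq:frame} gives $z_{n^{-1}\gamma}=\Phi(n_A)(\pi(\gamma))^*z_\gamma n_B$, whence $W_n=\Phi(n_A)n_B^*$. Every cocycle morphism is a framed map, and a framed map $(\phi,z)$ is a cocycle morphism exactly when its average is $(\iota\phi,\iota z)$.

Let $B_\phi$ denote $B$ with the representation $n\cdot b=\phi(n_A)bn_B^*$ of $N$. The substitution
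\begin{equation}\label{eq:eta}
\eta(\gamma)=\gamma^{-1}(z_\gamma^*)
\end{equation}
identifies frames with the unitary valued elements $\eta$ of $I(B_\phi)$. If $\phi$ has a frame, then so does $\Ad(x)\phi$ for $x\in U(B)$, by using $x\eta$. If $\phi$ is also invertible, then so does $\phi^{-1}$, by using $\phi^{-1}(\eta)^*$.

\begin{lemma}\label{lem:K}
Let $\phi:A\to B$ be a unital $^*$-homomorphism.
\begin{enumerate}[(i)]
\item For any frame of $\phi$ we have $m_B\circ\Phi=(\phi\otimes\id_D)\circ c_A$ in $KK$. In particular $c_B\circ\phi=(\phi\otimes\id_D)\circ c_A$ for cocycle morphisms.
\item If $B$ is $\Z$-stable and $(\phi\otimes\id_D)c_A[1]=c_B[1]$ in $K_0(B\otimes D)$, then $\phi$ has a frame.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\LL=I(B\otimes\K(\CC\oplus\CC\oplus H))$, where $n$ acts by $\Ad(\phi(n_A)\oplus n_B\oplus(1\otimes n_H))$. Its three diagonal corners are full, so the inclusion $j:B\otimes D\to\LL$ of the third is a $KK$-equivalence. Applying $\phi$ pointwise maps $\LL_A$ into the part of $\LL$ with indices $1,3$. Hence
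\[
\rho:A\to\LL,\qquad\rho(a)(\gamma)=\phi(\gamma^{-1}(a))\otimes e_{11},
\]
has class $j\circ(\phi\otimes\id_D)\circ c_A$. The part with indices $2,3$ is $\LL_B$, so the second corner embedding $\rho':C(G,B)\to\LL$ has class $j\circ m_B$.

Frames correspond to partial isometries $\eta\otimes e_{12}\in\LL$ from the constant projection $e_{22}$ to $e_{11}$. By \eqref{eq:eta}, such a partial isometry conjugates $\rho'\Phi$ to $\rho$. This proves (i). In (ii), the hypothesis says that $e_{11}$ and $e_{22}$ have the same class in $K_0(\LL)$, and hence in $K_0$ of the full corner cut out by $e_{11}+e_{22}$. This corner is unital and is Morita equivalent to $C(G,B)$, so it is $\Z$-stable. The two projections are full in it, and are therefore equivalent.
\end{proof}

Fix a dense sequence $(a_i)$ in the unit ball of $A$. For framed maps with a common codomain put
\[
d((\phi,z),(\phi',z'))=\sum_i2^{-i}\|\phi(a_i)-\phi'(a_i)\|+\sup_{\gamma\in\Omega}\|z_\gamma-z'_\gamma\|.
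\]
A compact set $X\subset\Gamma$ lies in $\Omega\cdot(N\cap\Omega^{-1}X)$. So by \eqref{eq:frame}, $d$ is a complete metric, and it describes pointwise convergence of the maps together with uniform convergence of the frames on compact sets. On cocycle morphisms, composition is jointly continuous and composition on the left is contractive. Two cocycle morphisms are \emph{approximately unitarily equivalent} if one is a limit of inner perturbations of the other. The \emph{defect}
\[
\df(\phi,z)=d((\Phi,W),(\iota\phi,\iota z))
\]
is continuous and vanishes exactly on cocycle morphisms.

\begin{lemma}\label{lem:correct}
Let $\phi_k:A\to B$ be unital $^*$-homomorphisms and $w^k:\Gamma\to B$ continuous maps. Suppose that, as $k\to\infty$ and uniformly on compact sets, $w^k$ is asymptotically unitary and asymptotically satisfies \eqref{eq:frame} for $\phi_k$. Then for large $k$ there are frames $z^k$ for $\phi_k$ with $z^k-w^k\to0$ uniformly on compact sets.
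\end{lemma}

\begin{proof}
Define $\eta^k$ from $w^k$ by \eqref{eq:eta} and apply Lemma \ref{lem:Av} with $V=B_{\phi_k}$. Then $\Av\eta^k-\eta^k\to0$ uniformly on compact sets. For large $k$ the function $\Av\eta^k$ is thus invertible on $\Omega$, hence on $\Omega N=\Gamma$. The unitary part of its polar decomposition lies in $I(B_{\phi_k})$ and gives the frame.
\end{proof}

Suppose now that $B$ has the Rokhlin property. Multiplication gives an equivariant unital $^*$-homomorphism
\[
r:C(G,B)\to B_\infty,\qquad r\iota(b)=b.
\]
Let $E\subset\ell^\infty(B)$ be the preimage of its range. Then $\Gamma$ acts continuously on $E$, by the following argument (cf.\ \cite{Br}). Let $x\in E$ and $\varepsilon>0$. On an open neighbourhood $U$ of $1\in\Gamma$ we have $\limsup_k\|\gamma(x_k)-x_k\|<\varepsilon$. By Baire's theorem, there are $k_0$ and a nonempty open $O\subset U$ on which $\sup_{k\geq k_0}\|\gamma(x_k)-x_k\|\leq\varepsilon$. This supremum is at most $2\varepsilon$ on $O^{-1}O$, and the finitely many remaining coordinates are continuous.

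We will combine this with the identity
\begin{equation}\label{eq:compact}
\limsup_k\sup_{x\in X}\|x_k\|=\sup_{x\in X}\limsup_k\|x_k\|\qquad\text{for compact }X\subset E.
\end{equation}

\begin{proposition}\label{prop:fixed}
Let $B$ have the Rokhlin property and let $\PP$ be a nonempty set of unital $^*$-homomorphisms $A\to B$. Suppose that each $\phi\in\PP$ has a frame and that, for every frame of $\phi$, the map $r\Phi:A\to B_\infty$ lifts to a sequence in $\PP$. Then there is a cocycle morphism $(\theta,w):A\to B$ with $\theta$ in the point-norm closure of $\PP$.
\end{proposition}

\begin{proof}
Let $(\phi,z)$ be framed with $\phi\in\PP$. Lift $r\Phi$ to a sequence $(\psi_k)$ in $\PP$. By the Bartle--Graves theorem, lift $r(W)$ to a continuous map $(w^k):\Gamma\to E$. The pair $(r\Phi,r(W))$ is a cocycle morphism into $E/c_0(B)$. So by \eqref{eq:compact}, the pairs $(\psi_k,w^k)$ satisfy the identities of a cocycle morphism asymptotically, uniformly on compact sets. Lemma \ref{lem:correct} gives frames $z^k$ for $\psi_k$ with $z^k-w^k\to0$ uniformly on compact sets. Therefore $\df(\psi_k,z^k)\to0$. As $r$ is contractive and $r\iota(b)=b$, \eqref{eq:compact} also gives
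\[
\limsup_kd((\psi_k,z^k),(\phi,z))\leq\df(\phi,z).
\]
Iterating, we find framed maps $\Theta_j$, with underlying maps in $\PP$, such that $\df(\Theta_j)<2^{-j}$ and $d(\Theta_{j+1},\Theta_j)<2^{-j}$. Their limit has defect zero.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $(\phi,z),(\phi',z'):A\to B$ be framed maps with $\phi\au\phi'$. Then their averages are approximately unitarily equivalent. If both are cocycle morphisms and $B$ has the Rokhlin property, then they are themselves approximately unitarily equivalent.
\end{lemma}

\begin{proof}
Take $x_k\in U(B)$ with $\Ad(x_k)\phi\to\phi'$ and put $f_k(\gamma)=z'_\gamma\gamma(x_k)z_\gamma^*$. Writing $t=\pi(\gamma)$, we have
\begin{align*}
\|f_k(\gamma n)-f_k(\gamma)\|&=\|(\Ad(x_k)\phi-\phi')(n_A)\|,\\
\|f_k(\gamma)\Phi(a)(t)f_k(\gamma)^*-\Phi'(a)(t)\|&=\|(\Ad(x_k)\phi-\phi')(\gamma^{-1}(a))\|,\\
f_k(\gamma)W_\sigma(t)\,\sigma(f_k(\sigma^{-1}\gamma))^*&=W'_\sigma(t).
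\end{align*}
By the first line, Lemma \ref{lem:Av} for the trivial representation and polar decomposition give unitaries $X_k\in C(G,B)$ with $X_k\circ\pi-f_k\to0$ uniformly on compact sets. By the other two lines, the perturbations of $(\Phi,W)$ by $X_k$ converge to $(\Phi',W')$.

For cocycle morphisms the averages are $(\iota\phi,\iota z)$ and $(\iota\phi',\iota z')$. Take $k$ large and lift $r(X_k)$ to a unitary in $E$. By \eqref{eq:compact}, any sufficiently late coordinate of this lift perturbs $(\phi,z)$ close to $(\phi',z')$.
\end{proof}

\begin{proposition}\label{prop:twosided}
Let $A$ and $B$ have the Rokhlin property. Let $(\theta,w):A\to B$ be a cocycle morphism with $\theta$ approximately unitarily equivalent to an isomorphism. Then $(\theta,w)$ is approximately unitarily equivalent to an invertible cocycle morphism.
\end{proposition}

\begin{proof}
Write $\theta=\lim\phi_k$ for unitarily equivalent isomorphisms $\phi_k$. By Lemma \ref{lem:correct} with $w^k=w$, some $\phi_k$ has a frame. Let $\PP$ be the unitary orbit of $\phi_k^{-1}$. Each $\psi\in\PP$ has a frame and satisfies $\psi\theta\au\id_A$ and $\theta\psi\au\id_B$.

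Let $z$ be a frame for $\psi$, and let $\Psi:B\to C(G,A)$ be the averaged map. Put
\[
z'_\gamma=z_\gamma\,\gamma\psi\gamma^{-1}(w_\gamma)=\Psi(w_\gamma)(\pi(\gamma))\,z_\gamma .
\]
By \eqref{eq:frame} for $w$ and $z$, this is a frame for $\psi\theta$. Since $\theta=\Ad(w_\gamma)\gamma\theta\gamma^{-1}$, its averaged map is $\Psi\theta$. Comparing with $(\id_A,1)$ through Lemma \ref{lem:unique} gives $\Psi\theta\au\iota$. Hence $\Psi\au\Psi\theta\psi\au\iota\psi$, and so $r\Psi\au\psi$ as maps into $A_\infty$. By a diagonal argument these maps are unitarily equivalent, so $r\Psi$ lifts to a sequence in $\PP$. Proposition \ref{prop:fixed} now gives a cocycle morphism $\Theta':B\to A$ whose underlying map is in the closure of $\PP$.

Put $\Theta=(\theta,w)$. By Lemma \ref{lem:unique}, both $\Theta'\Theta$ and $\Theta\Theta'$ are approximately unitarily equivalent to identities, and this remains so after inner perturbations of $\Theta$ and $\Theta'$. We finish by Elliott intertwining (cf.\ \cite{El,Sz}). Starting from $\Theta_1=\Theta$, choose inner perturbations $\Theta_2,\Theta_3,\dots$ of $\Theta'$ and $\Theta$ alternately, with
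\[
d(\Theta_{k+1}\Theta_k,\id)<2^{-k}\quad(k\geq1),\qquad d(\Theta_{k+1}\Theta_k\Theta_{k-1},\Theta_{k-1})<2^{-k}\quad(k\geq2).
\]
Then $d(\Theta_{k+1},\Theta_{k-1})<3\cdot2^{-k}$. So the odd and the even terms converge, and the limits are mutually inverse.
\end{proof}

\section{Lifting approximate morphisms}\label{sec:lift}

No group actions appear in this section. We begin with two lemmas on total $K$-theory.

\begin{lemma}\label{lem:kulikov}
Let $A$ be separable and satisfy the UCT, and let $S\subset\uK(A)$ be a graded subgroup containing $K_*(A)$. Let $q:E\to Q$ be a $^*$-homomorphism of separable C$^*$-algebras that is onto on $\uK$. If $\xi\in KK(A,Q)$ vanishes on $S$, then $\xi=q\circ\tilde\xi$ for some $\tilde\xi\in KK(A,E)$ vanishing on $S$.
\end{lemma}

\begin{proof}
Each homogeneous $y\in S$ is an element of $KK(P_y,A)$ for a Moore algebra $P_y$. Countable direct sums are coproducts in $KK$, so these elements assemble to $p\in KK(P,A)$ with $P=\bigoplus_yP_y$. A class with domain $A$ vanishes on $S$ exactly when its composition with $p$ is zero. Complete $p$ to an exact triangle (\cite{MN})
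\[
P\xrightarrow{p}A\xrightarrow{j}Y\to P[1].
\]
As $K_*(p)$ is onto, $K_*(Y)$ embeds in $K_{*+1}(P)$, which is a direct sum of cyclic groups. Kulikov's theorem says that subgroups of such groups are again direct sums of cyclic groups (\cite[Theorem 18.1]{Fu}). Since $Y$ satisfies the UCT, it is $KK$-equivalent to a countable direct sum of Moore algebras. Hence $KK(Y,E)\to KK(Y,Q)$ is a product of surjections, and is onto. As $\xi p=0$, we may write $\xi=\eta j$. Lift $\eta$ to $\tilde\eta\in KK(Y,E)$ and take $\tilde\xi=\tilde\eta j$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $A,B,C,D$ be separable C$^*$-algebras, with $D$ nuclear and satisfying the UCT. Let $\delta\in KK(A,C)$ and $\xi\in KK(A,B)$. If $\ker\uK(\delta)\subset\ker\uK(\xi)$, then $\ker K_*(\delta\otimes\id_D)\subset\ker K_*(\xi\otimes\id_D)$.
\end{lemma}

\begin{proof}
If $K_*(D)$ is finitely generated, then $D$ is $KK$-equivalent to a finite sum of Moore algebras. So $K_*(-\otimes D)$ is a finite sum of summands of $\uK$, and the claim is clear. In general, $D$ is $KK$-equivalent to a commutative algebra, which is an inductive limit of commutative algebras $D_i$ with finitely generated $K$-theory. An element of $\ker K_*(\delta\otimes\id_D)$ comes from $\ker K_*(\delta\otimes\id_{D_i})$ for some $i$, so the first case applies.
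\end{proof}

Next we describe the invariant of $B_\infty$ for classifiable $B$. Let
\[
\Delta=\ker(\mathsf a:\Ka(B)\to K_1(B)).
\]
This is a divisible group, and we give it the quotient metric from $\Aff T(B)$. It is zero if $B$ is purely infinite. Let $\Delta_0\subset\Ka(B)^\N$ consist of the sequences that eventually lie in $\Delta$ and tend to $0$.

For any C$^*$-algebra $c_0(B)\subset E\subset\ell^\infty(B)$, the coordinate maps show that $\uK(c_0(B))\to\uK(E)$ is injective. So there is an exact sequence
\begin{equation}\label{eq:ses}
0\to\textstyle\bigoplus_\N\uK(B)\to\uK(E)\to\uK(E/c_0(B))\to0 .
\end{equation}
Taking coordinates therefore defines $\epsilon':\uK(B_\infty)\to\uK(B)^\N/\bigoplus_\N\uK(B)$.

\begin{lemma}\label{lem:sequence}
Let $B$ be classifiable.
\begin{enumerate}[(i)]
\item The formula $[(x_k)_k]\mapsto([x_k])_k$ defines an injective homomorphism $\epsilon:\Ka(B_\infty)\to\Ka(B)^\N/\Delta_0$.
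\item Let $\chi:\uK(A)\to\uK(B_\infty)$ be a graded homomorphism commuting with the Bockstein operations. If $\epsilon'\chi=0$ and $\chi$ vanishes on $K_1(A)$, then $\chi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that a unitary $x\in B$ with trivial class in $\Ka(B)$ is a limit of single commutators of unitaries (compare \cite{Lin}). By \cite[Theorem 2.1]{Ro} there is a Haar unitary $y\in\Z$. Both $x\otimes y$ and $1\otimes y$ have full spectrum and are Haar unitaries for every trace on $B\otimes\Z$. They also have the same class in $\Ka$. So the embeddings of $C(\T)$ that they define agree on $\uK T_u$. By Theorem \ref{thm:CGSTW}(i), $x\otimes1$ is a limit of elements $w(1\otimes y)w^*(1\otimes y)^*$. There are isomorphisms $B\otimes\Z\to B$ sending $x\otimes1$ arbitrarily close to $x$, which proves the claim.

(i) The formula defines a homomorphism on $\bigcup_lU(M_l(B_\infty))$. Its kernel contains the commutators. The kernel is closed in each $U(M_l(B_\infty))$, because $[e^{2\pi ib}]$ is within $l\|b\|$ of $0\in\Delta$ for self-adjoint $b\in M_l(B)$. So $\epsilon$ is well defined. Suppose that $x_k\in U(M_l(B))$ and $([x_k])\in\Delta_0$. The map $B_{sa}\to\Aff T(B)$ is open. So after multiplying $x_k$ by exponentials tending to $1$, we may assume that $[x_k]=0$ for large $k$. By the claim applied to $M_l(B)$, the unitary $(x_k)$ is then a commutator in $U(M_l(B_\infty))$.

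(ii) Let $p_k,q_k\in M_l(B)$ be projections. If $[p_k]=[q_k]$, then $p_k\oplus1$ and $q_k\oplus1$ are equivalent. Hence $\epsilon'$ is injective on $K_0$, and $\chi$ vanishes on $K_*(A)$.

We next show that $y\in K_i(B_\infty)$ is divisible by $m$ whenever $\epsilon'(y)$ is. For $i=0$, let $y=[(p_k)]-[(q_k)]$ and suppose $[p_k]-[q_k]=mg_k$ for large $k$. By strict comparison or pure infiniteness, $g_k+(l+1)[1]$ is the class of a projection in $M_{2l+2}(B)$. So $(g_k)$ lies in the range of $\epsilon'$, and injectivity on $K_0$ applies. For $i=1$, let $y=[(x_k)]$. The group $\Delta$ is divisible and $U(B)\to\Ka(B)$ is onto. So there are $x_k'\in U(B)$ with $[x_k]=m[x'_k]$ in $\Ka(B)$ for large $k$, and (i) applies.

Finally let $y\in K_i(A;\z/m)$. As $\nu^{(m)}\chi(y)=0$, we have $\chi(y)=\mu^{(m)}(y')$ for some $y'\in K_i(B_\infty)$. Since $\epsilon'\chi(y)=0$, the element $\epsilon'(y')$ is divisible by $m$. Then so is $y'$, and $\chi(y)=0$.
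\end{proof}

\begin{lemma}\label{lem:adapted}
Let $\phi:A\to B$ be a unital $^*$-homomorphism of classifiable C$^*$-algebras, and let $\xi\in KK(A,B)$ vanish on $K_*(A)$. There is a homomorphism $\vartheta:K_1(A)\to\Delta$ with
\begin{equation}\label{eq:adapted}
\vartheta\nu^{(m)}=\zeta^{(m)}\xi\quad\text{on }K_0(A;\z/m),\qquad m\geq2.
\end{equation}
For every such $\vartheta$, some unital $^*$-homomorphism $A\to B$ induces
\[
(\uK(\phi)+\uK(\xi),\ \Ka(\phi)+\vartheta\mathsf a,\ \Aff T(\phi)).
\]
\end{lemma}

\begin{proof}
The map $\zeta^{(m)}\xi$ vanishes on $\ker\nu^{(m)}=\operatorname{im}\mu^{(m)}$. It takes values in $\Delta$ because $\mathsf a\zeta^{(m)}\xi=\xi\nu^{(m)}=0$. So \eqref{eq:adapted} defines $\vartheta$ on the $m$-torsion of $K_1(A)$. These definitions are consistent, as $\zeta$, $\nu$ and $\xi$ respect the coefficient inclusions. By divisibility of $\Delta$, the map $\vartheta$ extends from the torsion subgroup to $K_1(A)$. The displayed triple commutes with $\zeta^{(m)}$ by \eqref{eq:adapted}, and with the other structure maps because $\xi$ vanishes on $K_*(A)$, $\mathsf a\Thom=0$ and $\mathsf a\vartheta=0$. Now apply Theorem \ref{thm:CGSTW}(i).
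\end{proof}

\begin{proposition}\label{prop:lift}
Let $A$, $B$ be classifiable and let $S\subset\uK(A)$ be a graded subgroup containing $K_*(A)$. Let $\phi:A\to B$ and $\psi:A\to B_\infty$ be unital $^*$-homomorphisms which, as maps into $B_\infty$, agree on $S$ and on traces. Then $\psi$ lifts to a sequence of unital $^*$-homomorphisms $\psi_k:A\to B$, each agreeing with $\phi$ on $S$ and on traces.
\end{proposition}

\begin{proof}
As $S$ is countable, there is a separable C$^*$-subalgebra $Q\subset B_\infty$ containing $B$ and $\psi(A)$ such that $\xi=[\psi]-[\phi]\in KK(A,Q)$ vanishes on $S$. Let $E\subset\ell^\infty(B)$ be the preimage of $Q$. By \eqref{eq:ses} and Lemma \ref{lem:kulikov}, $\xi$ lifts to $\tilde\xi\in KK(A,E)$ vanishing on $S$. Let $\xi_k\in KK(A,B)$ be the coordinates of $\tilde\xi$, and choose $\vartheta_k:K_1(A)\to\Delta$ satisfying \eqref{eq:adapted} for $\xi_k$.

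Since $\psi$ and $\phi$ agree on traces and on $K_1$, we have
\[
\epsilon\circ(\Ka(\psi)-\Ka(\phi))=\vartheta\mathsf a
\]
for a homomorphism $\vartheta$ from $K_1(A)$ to the image of $\Delta^\N$ modulo $\Delta_0$. For $y\in K_0(A;\z/m)$, naturality of $\zeta^{(m)}$ applied to $\tilde\xi y\in K_0(E;\z/m)$ gives
\[
\vartheta(\nu^{(m)}y)=\epsilon(\zeta^{(m)}\xi y)=(\zeta^{(m)}\xi_ky)_k=(\vartheta_k(\nu^{(m)}y))_k .
\]
So $\vartheta-(\vartheta_k)_k$ factors through the quotient $F$ of $K_1(A)$ by its torsion subgroup.

Write $F$ as an increasing union of finitely generated free groups $F_j$, and fix a basis of each. On $F_j$, lift $\vartheta-(\vartheta_k)_k$ to a sequence of homomorphisms $\chi^j_k:F_j\to\Delta$, and extend each to $F$ by divisibility. Choose $k_1<k_2<\cdots$ such that, for $k\geq k_j$ and $i\leq j$, the maps $\chi_k^j$ and $\chi_k^i$ differ by less than $1/j$ on the basis of $F_i$. For $k_j\leq k<k_{j+1}$, add $\chi^j_k$ to $\vartheta_k$. This preserves \eqref{eq:adapted}, and now $(\vartheta_k)_k$ lifts $\vartheta$.

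Let $\psi'_k:A\to B$ be obtained from $(\xi_k,\vartheta_k)$ by Lemma \ref{lem:adapted}. Each $\psi'_k$ agrees with $\phi$ on $S$ and on traces. Let $\psi':A\to B_\infty$ be the induced map. Then $\psi'$ and $\psi$ agree on limit traces, hence on all traces. They agree on $\Ka$ by Lemma \ref{lem:sequence}(i), hence on $K_1$. Both $\epsilon'\uK(\psi')$ and $\epsilon'\uK(\psi)$ are given by the sequence $\uK(\phi)+\uK(\xi_k)$, so $\psi'$ and $\psi$ agree on $\uK$ by Lemma \ref{lem:sequence}(ii). By Theorem \ref{thm:CGSTW}(ii) there are $x_k\in U(B)$ such that $\psi_k=\Ad(x_k)\psi'_k$ lifts $\psi$.
\end{proof}

\section{Classification}\label{sec:class}

A cocycle conjugacy preserves the anomaly, is equivariant on traces, and intertwines the classes $c$ by Lemma \ref{lem:K}(i). This is one direction of Theorem \ref{thmA}. We now prove the other.

\begin{theorem}\label{thm:main}
Let $(\alpha,u)$, $(\beta,v)$ be $(G,\omega)$-actions with the Rokhlin property on classifiable C$^*$-algebras $A$, $B$. Let $\kappa\in KK(A,B)$ and a $G$-equivariant map $h:T(B)\to T(A)$ be such that $(K_*(\kappa),h)$ is an isomorphism of Elliott invariants and
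\begin{equation}\label{eq:hyp}
(\kappa\otimes\id_D)\circ c_A=c_B\circ\kappa\quad\text{on }K_*(A).
\end{equation}
Then $(K_*(\kappa),h)$ is induced by a cocycle conjugacy.
\end{theorem}

\begin{proof}
Form $\Gamma$ for the two actions. Let $\PP$ be the set of unital $^*$-homomorphisms $\phi:A\to B$ that induce $(K_*(\kappa),h)$ and satisfy \eqref{eq:hyp} with $\phi$ in place of $\kappa$. We check the hypotheses of Proposition \ref{prop:fixed}.

By Theorem \ref{thm:CGSTW}(iii) and Lemma \ref{lem:adapted}, some $\phi$ induces both $\uK(\kappa)$ and $h$. Lemma \ref{lem:flat} with $\delta=0$ shows that $\phi\otimes\id_D$ and $\kappa\otimes\id_D$ agree on $K_*$. So $\PP$ is nonempty. Every element of $\PP$ has a frame by Lemma \ref{lem:K}(ii).

Fix $\phi\in\PP$ and a frame, with average $(\Phi,W)$. Put $C=C(G,B)$ and
\[
\delta=[\Phi]-[\iota\phi]\in KK(A,C),\qquad S=\ker\uK(\delta).
\]
Lemma \ref{lem:K}(i) gives
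\begin{equation}\label{eq:delta}
m_B\circ\delta=(\phi\otimes\id_D)\circ c_A-c_B\circ\phi .
\end{equation}
As $m_B$ is invertible, $S$ contains $K_*(A)$. Equivariance of $h$ gives
\[
\tau(\Phi(a)(g))=\tau\beta_g\phi\alpha_g^{-1}(a)=\tau\phi(a),\qquad\tau\in T(B),\ g\in G,
\]
so $\Phi$ and $\iota\phi$ agree on all traces of $C$. Thus $r\Phi$ and $r\iota\phi=\phi$ agree on $S$ and on traces. By Proposition \ref{prop:lift}, $r\Phi$ lifts to maps $\psi_k$ that agree with $\phi$ on $S$ and on traces. In particular they induce $(K_*(\kappa),h)$.

It remains to show that $\psi_k$ satisfies \eqref{eq:hyp}. Apply Lemma \ref{lem:K}(i) to the cocycle morphisms $(\Phi,W)$ and $(\iota,1)$. Together with \eqref{eq:delta}, this gives
\begin{align*}
(\delta\otimes\id_D)\circ c_A&=c_C\circ\Phi-(\iota\otimes\id_D)\circ(c_B\circ\phi+m_B\circ\delta)\\
&=\big(c_C-(\iota\otimes\id_D)\circ m_B\big)\circ\delta .
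\end{align*}
So $\delta\otimes\id_D$ annihilates $c_Ay$ for every $y\in K_*(A)$. The class $[\psi_k]-[\phi]$ vanishes on $S=\ker\uK(\delta)$. By Lemma \ref{lem:flat},
\[
(\psi_k\otimes\id_D)c_Ay=(\phi\otimes\id_D)c_Ay=c_B\phi_*y=c_B(\psi_k)_*y .
\]
Hence $\psi_k\in\PP$.

Proposition \ref{prop:fixed} now gives a cocycle morphism $(\theta,w)$ with $\theta$ in the closure of $\PP$. So $\theta$ induces $(K_*(\kappa),h)$. By Theorem \ref{thm:CGSTW}(iii) and Proposition \ref{prop:twosided}, $(\theta,w)$ is approximately unitarily equivalent to a cocycle conjugacy.
\end{proof}

\begin{corollary}\label{cor:profinite}
Let $G$ be profinite and let $(\alpha,u)$, $(\beta,v)$ be Rokhlin anomalous $G$-actions on classifiable C$^*$-algebras with the same anomaly. Then every $G$-equivariant isomorphism of the Elliott invariants is induced by a cocycle conjugacy.
\end{corollary}

\begin{proof}
Lift the isomorphism on $K$-theory to $\kappa\in KK(A,B)$ by the UCT. As $G$ is totally disconnected, point evaluations separate $K_*(C(G,B))$. By \eqref{eq:ev}, the maps $\id_B\otimes\ev_g$ separate $K_*(B\otimes D)$. They turn \eqref{eq:hyp} into the equations $\kappa\circ\alpha_g^{-1}=\beta_g^{-1}\circ\kappa$ on $K_*(A)$, which hold by assumption.
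\end{proof}

\section{Applications}\label{sec:app}

We first construct Rokhlin actions with prescribed anomaly as limits of induced algebras.

\begin{lemma}\label{lem:models}
Let $C_1$ be a unital, separable, nuclear C$^*$-algebra with a $(G,\omega)$-action $(\alpha,u)$. Then $\OO_2$ has a Rokhlin $(G,\omega)$-action. If $C_1$ satisfies the UCT and has a faithful trace, then some stably finite classifiable C$^*$-algebra has one too. If $u=1$, these can be taken to be genuine actions.
\end{lemma}

\begin{proof}
Form $\Gamma$ for $C_1$. Suppose we have a $\Gamma$-algebra $C_k$ and a unital embedding $\phi:C_k\to F$ into a classifiable algebra. Let $C_{k+1}=I(F)$, where $n$ acts on $F$ by $\Ad(\phi(n_{C_k}))$. Let $\Gamma$ act on $C_{k+1}$ by left translation, and define
\[
j:C_k\to C_{k+1},\qquad j(a)(\gamma)=\phi(\gamma^{-1}(a)).
\]
Then $j$ is equivariant, and $C_{k+1}$ is a $\Gamma$-algebra with $n_{C_{k+1}}=j(n_{C_k})$. For $a\neq0$, the element $j(a)$ is nonzero in every fibre, hence full. The centre of $C_{k+1}$ contains an equivariant copy of $C(G)$. The linking algebra for $\phi(n_{C_k})\oplus(1\otimes n_H)$ shows that $C_{k+1}$ is Morita equivalent to $F\otimes D$. So it is nuclear, $\Z$-stable and satisfies the UCT. If this step can be repeated indefinitely, $\varinjlim C_k$ is therefore a classifiable $\Gamma$-algebra with the Rokhlin property, and its $2$-cochain is the image of $u$.

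By \cite{KP} we can always take $F=\OO_2$. The limit is then $\OO_2$-stable, and so it is $\OO_2$. If $C_k$ is a nuclear UCT algebra with a faithful trace, it embeds unitally in a simple AF-algebra (\cite[Theorem A]{Sch}). Take $F$ to be the $\Z$-stabilisation of this AF-algebra. Integrating a trace of $F$ over $G$ gives a faithful trace on $C_{k+1}$, so we can continue, and the limit has a trace.
\end{proof}

\begin{theorem}\label{thm:existence}
Let $\omega$ be a Borel $3$-cocycle on $G$. Up to cocycle conjugacy there is exactly one Rokhlin $(G,\omega)$-action on $\OO_2$. Moreover, the following are equivalent.
\begin{enumerate}[(i)]
\item Some stably finite classifiable C$^*$-algebra has a Rokhlin $(G,\omega)$-action.
\item Some stably finite classifiable C$^*$-algebra has a $(G,\omega)$-action.
\item The Dixmier--Douady class of $D_\omega$ in the \v{C}ech cohomology group $\check H^3(G;\z)$ has finite order.
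\end{enumerate}
\end{theorem}

\begin{proof}
Uniqueness on $\OO_2$ follows from Theorem \ref{thm:main}. For existence, form $\Gamma$ for the empty family and let it act on $D$ by left translation. Then $n$ acts by conjugation with the unitary multiplier $n_D(\gamma)=(\gamma^{-1}\cdot n)_H$, and $\sigma(n_D)=(\sigma\cdot n)_D$. Let $R$ be $\OO_2$ or $\Z$, and extend this structure trivially to $D'=D\otimes\K\otimes R$.

Suppose that $D'$ has a full projection. The orbit of its $K_0$-class is finite, because the orbit map is locally constant and factors through $G$. A direct sum over the orbit is a full projection $p$ with invariant class. Write $\alpha'_g$ for the action of $s_0(g)$. By cancellation of full projections, there are $x_g\in D'$ with $x_gx_g^*=p$ and $x_g^*x_g=\alpha'_g(p)$. We may choose them Borel in $g$, as $D'$ is separable and close projections are canonically equivalent. Then
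\[
\alpha_g=\Ad(x_g)\alpha'_g,\qquad u_{g,h}=x_g\alpha'_g(x_h)(\ell_{g,h})_Dx_{gh}^*
\]
is a $(G,\omega)$-action on $C_1=pD'p$, and Lemma \ref{lem:models} applies.

For $R=\OO_2$ we have $D'\cong C(G)\otimes\K\otimes\OO_2$, since separable, nuclear, stable, $\OO_2$-stable C$^*$-algebras are determined by their primitive ideal spaces (\cite[Theorem 6.13]{Ga1}). This gives the action on $\OO_2$.

Assume (iii). The space $G$ is an inverse limit of finite polyhedra, and on these every torsion class is the class of a bundle of matrix algebras, by Serre's theorem (\cite{Gr}). So $D\otimes\K$ has a full projection. Taking $R=\Z$, the algebra $C_1$ satisfies the UCT, and integrating the fibrewise traces gives a faithful trace on it. This proves (i), and (i) trivially implies (ii).

Let $A$ be as in (ii). By \eqref{eq:ev}, $\id_A\otimes\ev_g$ maps $c_A[1]$ to $[1]\in K_0(A)$, which has infinite order. By the rational K\"unneth formula, $K_0(\ev_g):K_0(D)\to\z$ is nonzero. So each $g$ has a clopen neighbourhood on which some class in $K_0(D)$ has constant rank $m\neq0$. The differential $H^0\to H^3$ of the twisted Atiyah--Hirzebruch spectral sequence is, up to sign, multiplication by the Dixmier--Douady class (\cite{AS}). Passing to a polyhedral approximation, we see that $m$ annihilates this class on the neighbourhood. Compactness gives (iii).
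\end{proof}

For example, (iii) holds for every anomaly of the circle or of a profinite group, since $\check H^3(G;\z)=0$ in these cases.

A \emph{$G$-kernel} on a simple, unital, separable C$^*$-algebra $A$ is a homomorphism $G\to\Out(A)$ with a Borel lift $\alpha$. As $U(A)/\T\to\Aut(A)$ is a continuous injection, $\alpha$ is part of an anomalous action $(\alpha,u)$. Multiplying $u$ by Borel scalar functions changes the anomaly by arbitrary coboundaries. The resulting class in Moore's group $H^3(G,\T)$ is the \emph{obstruction} of the kernel. Theorem \ref{thm:existence} and Corollary \ref{cor:profinite} therefore give the following.

\begin{corollary}
The obstruction is a bijection from the conjugacy classes of Rokhlin $G$-kernels on $\OO_2$ onto $H^3(G,\T)$. If $G$ is profinite, Rokhlin $G$-kernels on classifiable C$^*$-algebras are classified up to conjugacy by their obstruction and their action on the Elliott invariant.
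\end{corollary}

We finish by completing the proof of Theorem \ref{thmB}. Actions as in the next proposition exist for every $G$, by Lemma \ref{lem:models} with $C_1=\CC$.

\begin{proposition}\label{prop:sharp}
Suppose that $G$ is not profinite. Let $\alpha$ be a genuine Rokhlin action of $G$ on a stably finite classifiable C$^*$-algebra $A$. There is a Rokhlin action $\beta$ on $A$ such that $\alpha_g$ and $\beta_g$ agree on $K$-theory and traces for all $g$, but no cocycle conjugacy from $\alpha$ to $\beta$ is trivial on $K$-theory.
\end{proposition}

\begin{proof}
Take a Lie quotient of $G$ of positive dimension. Let $G'$ be its identity component and let $G_1\subset G$ be the preimage of $G'$, which is an open subgroup. There is a representation $\varrho:G'\to U(M_l)$ whose class in $K^1(G')$ has infinite order: take a nontrivial character if $G'$ is a torus, and the adjoint representation otherwise. Its pullback to $G_1$, also denoted by $\varrho$, still has infinite order. Indeed, the identity component of $G_1$ is an inverse limit of compact connected Lie groups mapping onto $G'$. These maps split up to finite covers, so they are injective on rational $K$-theory.

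Let $p_0\in C(G)$ be the indicator function of $G_1$. Let $x_0\in M_l(C(G))$ equal $\varrho$ on $G_1$ and $1$ elsewhere. Then $\lambda_g^{-1}(x_0)=(\varrho(g)p_0+1-p_0)x_0$ for $g\in G_1$. By the Rokhlin property and \eqref{eq:compact}, there are a nonzero projection $p\in A$ and a unitary $x\in M_l(A)$ with
\[
\|\alpha_g^{-1}(x)-(\varrho(g)p+1-p)x\|<1,\qquad g\in G_1 .
\]
So the restriction of $c_A[x]$ to $G_1$ is
\[
[x]\otimes[1]+[p]\otimes[\varrho]\in K_1(A\otimes C(G_1)).
\]

By Theorem \ref{thm:CGSTW}(iii), some $\theta\in\Aut(A)$ acts trivially on $K_0$ and traces and as $-1$ on $K_1$. Put $\beta_g=\theta\alpha_g\theta^{-1}$. Then $\alpha_g$ and $\beta_g$ agree on $K$-theory and traces. Suppose that $\phi$ is a cocycle conjugacy from $\alpha$ to $\beta$ that is trivial on $K$-theory. Then $\theta^{-1}\phi$ is a cocycle conjugacy of $\alpha$ with itself acting as $1$ on $K_0$ and $-1$ on $K_1$. Lemma \ref{lem:K}(i), applied to $[x]$, gives $2[p]\otimes[\varrho]=0$. This contradicts the K\"unneth theorem, because $[p]$ and $[\varrho]$ both have infinite order.
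\end{proof}

\end{document}
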